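\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cN}{{\cal N}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cD}{{\cal D}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\pr}{\partial}

\title{\bf Low-energy $6D$, $\cN=(1,1)$ SYM effective action\\ beyond one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the two-loop Heisenberg-Euler Lagrangian of $6D$, $\cN=(1,1)$ SYM theory on the Coulomb branch, for any gauge group and to all orders in a constant abelian field with three independent eigenvalues. It is an absolutely convergent proper-time integral generated by one elementary function. For supersymmetric fluxes the integral equals the square of a one-loop Fayet-Iliopoulos term. The $F^6$ term reproduces the Born-Infeld action of a D5-brane probe, and the $F^8$ term is found explicitly.
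\end{abstract}

\section{Introduction}

A constant field is one of the few backgrounds in which the effective action of a gauge theory can be found to all orders in the field strength. In QED this was done at one loop by Heisenberg and Euler and by Schwinger \cite{HE}, and at two loops by Ritus \cite{Ritus}. With sixteen supercharges the same quantity describes the interaction of parallel D-branes, and its $L$-loop part is expected to begin with the $F^{2L+2}$ term of the Born-Infeld action \cite{CT}. The nonlinear structure of that action is therefore first tested at two loops.

For $6D$, $\cN=(1,1)$ SYM theory the constant-field action is known at one loop. The bosonic determinants go back to \cite{FT}. Buchbinder, Ivanov and Merzlikin obtained the leading superfield term in \cite{BIM1} (see also \cite{BBM}) and the complete superfield Heisenberg-Euler action, for the group $SU(2)$, in \cite{BIM2}. There they named the multi-loop derivation of the D5-brane action as an open problem. Later higher-loop work in superspace deals with the divergences \cite{BIMS,Rev}, and the Coulomb-branch amplitudes of \cite{LST} determine the couplings $D^{2n}F^4$. For the recent one-loop results in six-dimensional QED see \cite{HK}.

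More is known in lower dimensions. The two-loop $v^6$ terms of Matrix theory were computed in \cite{BBPT,OY}, and their relation to supersymmetry was explained in \cite{PSS}. In four dimensions the two-loop $F^6$ term was studied in \cite{BPT}, and the action in a relaxed self-dual background in \cite{KM}. The full nonlinear two-loop action and its $F^8$ term are listed as open problems in \cite{BPT}. None of these backgrounds has $F\wedge F\wedge F\neq0$.

In this paper we compute the bosonic two-loop action in six dimensions. To our knowledge the following results are new.
\begin{itemize}
\item The complete two-loop Lagrangian, for any compact semisimple gauge group, is the convergent integral \eqref{main}.
\item For fluxes obeying the Hermitian Yang-Mills equation it is exactly the square \eqref{square}. It does not vanish there, unlike the one-loop action.
\item When the flux has one colour direction, the $F^6$ term is \eqref{F6}. For a probe brane it has the Born-Infeld coefficient at finite $N$, as conjectured in \cite{CT}.
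\item For such fluxes the $F^8$ term is the same invariant as at one loop, which is the six-dimensional form of the expectation in \cite{BPT}. For a probe its coefficient is given in \eqref{probe}.
\end{itemize}

Section 2 fixes the model and the background. In Section 3 we evaluate the two-loop graphs. In Section 4 we sum them and show that the sum is finite. Section 5 treats supersymmetric fluxes and the weak-field expansion, and Section 6 summarizes the results and their limitations. Two algebraic steps are carried out in the Appendix.

\section{The model and conventions}

We use Euclidean signature and ten-dimensional notation,
\begin{equation}
S=\frac1{g^2}\int d^6x\,\Big(\frac14F^a_{MN}F^a_{MN}+\frac12\bar\psi^a\Gamma_M(\nabla_M\psi)^a\Big),\qquad M,N=1,\dots,10,
\end{equation}
where $A_7,\dots,A_{10}$ are the four scalars $X$. The structure constants in an orthonormal basis are $\kappa_{abc}$. For $SU(N)$ we take $\tr T^aT^b=\frac12\delta^{ab}$, so that roots have unit length. By $\cL$ we mean the Euclidean one-particle-irreducible effective Lagrangian.

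The background consists of constant Cartan-valued scalars $\mathbf X$ and field strengths $F_{2k-1,2k}=\mathbf f_k$, $k=1,2,3$. A quantum field of weight $\alpha$ has the mass vector and field eigenvalues
\begin{equation}
m_\alpha=\alpha\cdot\mathbf X\in\mathbb R^4,\qquad f_{\alpha k}=\alpha\cdot\mathbf f_k .
\end{equation}
We call the flux \emph{aligned} if $\mathbf f_k=f_k\mathbf q$ for a single Cartan element $\mathbf q$, and then put $q_\alpha=\alpha\cdot\mathbf q$. The backgrounds of \cite{BIM2} are aligned. We assume that
\begin{equation}\label{weak}
m_\alpha^2>6\max_k|f_{\alpha k}|\qquad\text{whenever some } f_{\alpha k}\neq0 .
\end{equation}
This excludes tachyons and controls large proper times; the constant is not optimal. Neutral massless fields, including an unbroken non-abelian subgroup, are allowed.

The Born-Infeld polynomials are defined by $\prod_{k=1}^3(1+v_k)^{1/2}=1+C_1(v)+C_2(v)+\dots$. In terms of the elementary symmetric functions $e_n(v)$,
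\begin{equation}
C_1=\frac{e_1}2,\qquad C_2=-\frac\Lambda8,\qquad C_3=\frac{e_1\Lambda+8e_3}{16},\qquad \Lambda=e_1^2-4e_2 .
\end{equation}
For $v_k=f_k^2$ one has $\Lambda=\prod_{\pm\pm}(f_1\pm f_2\pm f_3)$. The one-loop Lagrangian is \cite{FT}
\begin{align}
\cL^{(1)}&=-\frac{2}{(4\pi)^3}\sum_\alpha\int_0^\infty\frac{ds}{s}\,e^{-sm_\alpha^2}\,\varphi(sf_\alpha)\prod_{k=1}^3\frac{f_{\alpha k}}{\sinh sf_{\alpha k}},\label{one}\\
\varphi(Y)&=\sum_k\cosh^2Y_k-1-2\prod_k\cosh Y_k=4\prod_{\pm\pm}\sinh\frac{Y_1\pm Y_2\pm Y_3}{2}.
\end{align}
Up to conventions, this is the bosonic content of the action of \cite{BIM2}, whose prefactor $(W^+)^4$ reduces to a multiple of $\Lambda$.

\section{Two-loop effective action in the background field method}

We work in the background Feynman gauge and regularize by dimensional reduction \cite{Siegel}. Vector and spinor indices stay ten-dimensional, and space-time has dimension $2h$, with no flux in the additional $2h-6$ directions.

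On a field of given weight let $p=-i\nabla$, whose components along the scalars are $m_\alpha$. The matrix $\cF_{MN}=[\nabla_M,\nabla_N]$ has eigenvalues $\pm f_{\alpha k}$ and $0$. The gluon, ghost and gaugino propagators are the integrals over $s>0$ of
\begin{equation}
Ue^{-sp^2},\qquad e^{-sp^2},\qquad (\Gamma\cdot p)\,\hat Ue^{-sp^2},
\end{equation}
where $U=e^{2s\cF}$ and $\hat U=\exp(\frac s2\Gamma_{MN}\cF_{MN})$, so that $\hat U(\Gamma\cdot v)\hat U^{-1}=\Gamma\cdot Uv$. Up to parallel transport along the separation $\xi$ of its end points, the kernel of $e^{-sp^2}$ is
\begin{equation}
\frac{s^{3-h}e^{-sm_\alpha^2}}{(4\pi)^h}\prod_{k=1}^3\frac{f_{\alpha k}}{\sinh sf_{\alpha k}}\;\exp\Big(-\frac14\,\xi\,\cF\coth(s\cF)\,\xi\Big).
\end{equation}
We write $p$ and $p'$ for a momentum inserted to the left and to the right of this kernel. Their space-time components are
\begin{equation}\label{pp}
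p=\frac i2\,\frac{\cF e^{s\cF}}{\sinh s\cF}\,\xi,\qquad p'=U^{-1}p .
\end{equation}

A sunset graph has three lines whose weights add up to zero, so the parallel transporters cancel. Let line $i$ carry $s_i,m_i,f_{ik}$. Throughout, $(i,j,l)$ is a cyclic permutation of $(1,2,3)$. For $k=1,2,3$ we define
\begin{equation}
\begin{gathered}
x_{ik}=s_if_{ik},\qquad y_{lk}=x_{ik}-x_{jk},\qquad \tau_{lk}=2x_{lk}-x_{ik}-x_{jk},\\
\sigma_{ik}=\frac{\sinh x_{ik}}{f_{ik}},\qquad \Delta_k=\sum_l\sigma_{ik}\sigma_{jk}\cosh x_{lk},\qquad w_{lk}=\frac{\sigma_{lk}}{\Delta_k}.
\end{gathered}
\end{equation}
The directions without flux are collected under the label $k=0$, with $x_{i0}=0$ and
\begin{equation}
\Delta_0=s_1s_2+s_2s_3+s_3s_1,\qquad w_{l0}=-m_i\cdot m_j+(h-3)\frac{s_l}{\Delta_0}.
\end{equation}
The Gaussian integral over $\xi$ produces $(4\pi)^{-2h}\mu$, where
\begin{equation}
\mu=\frac{\Delta_0^{3-h}}{\Delta_1\Delta_2\Delta_3}\,e^{-\sum_is_im_i^2}.
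\end{equation}
Let $O$ be a matrix with eigenvalues $O_{k\pm}$ on the eigenvectors of $\cF$, and $O_{0\pm}=O_0$ on the remaining directions. By \eqref{pp} the Gaussian average for two different lines is
\begin{equation}\label{av}
\langle p_i\cdot Op_j'\rangle=\langle p_j\cdot Op_i'\rangle=-\frac12\sum_{k=0}^3w_{lk}\sum_\pm O_{k\pm}\,e^{\mp(x_{ik}+x_{jk})}.
\end{equation}
No other averages are needed, because integration by parts at the vertices gives $\sum p_i=\sum p_i'=0$. From $\sum_if_{ik}=0$ we also find, with $\pr_l=\pr/\pr s_l$,
\begin{equation}\label{der}
\pr_l\ln\mu=-\sum_{k=0}^3\big(w_{ik}\cosh y_{ik}+w_{jk}\cosh y_{jk}\big),\qquad
f_{lk}=w_{jk}\sinh y_{jk}-w_{ik}\sinh y_{ik}.
\end{equation}

The vertices are the usual ones with covariant momenta. After symmetrization over the lines, the four two-loop graphs give
\begin{equation}\label{graphs}
\cL^{(2)}=-\frac{g^2}{12(4\pi)^{2h}}\sum_{abc}|\kappa_{abc}|^2\Big[\int d^3s\,\mu\,\langle n_{\rm gl}+n_{\rm gh}+n_{\rm f}\rangle-\sum_l\int_{s_l=0}d^2s\,\mu\,Q_l\Big].
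\end{equation}
The sum runs over ordered triples in the Cartan-Weyl basis. Triples on which the flux vanishes give a constant and are omitted. With the cubic vertex $V(p)=\sum_l\delta_{M_iM_j}(p_i-p_j)_{M_l}$, the numerators are
\begin{equation}\label{num}
\begin{aligned}
n_{\rm gl}&=V(p)\cdot(U_1\otimes U_2\otimes U_3)\,V(p'),\qquad
n_{\rm gh}=\sum_l\big(p_i\cdot U_lp_j'+p_j\cdot U_lp_i'\big),\\
n_{\rm f}&=\sum_l(U_l)_{MN}\,\tr_{16}\big[\Gamma_M(\Gamma\cdot p_i)\hat U_i\Gamma_N(\Gamma\cdot p_j')\hat U_j^{-1}\big],\\
Q_l&=T_iT_j+T_l-2\,\tr(U_iU_jU_l^{-2}),\qquad T_l=\tr(U_iU_j^{-1}).
\end{aligned}
\end{equation}

The term $Q_l$ comes from the quartic vertex, where $U_l=1$. Two of its three contractions give $\tr U_i\,\tr U_j-\tr U_iU_j$. In the third the colour factor is rewritten by the Jacobi identity
\begin{equation}\label{jac}
\kappa_{abe}\kappa_{cde}=\kappa_{ace}\kappa_{bde}-\kappa_{ade}\kappa_{bce}
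\end{equation}
(in a real basis), and it gives $\tr U_iU_j^{-1}-\tr U_iU_j$. The normalization can be checked in a trivial background. There the quartic, cubic, ghost and gaugino graphs take their standard values $\frac{45}2$, $-\frac{27}4$, $\frac14$ and $-16$, in units of $g^2\sum|\kappa_{abc}|^2$ times the squared scalar tadpole, and they cancel.

\section{Complete contribution to the two-loop effective action}

\subsection{The sum of the graphs}

We first convert the quartic graph into a sunset integral,
\begin{equation}\label{ibp}
-\int_{s_l=0}d^2s\,\mu Q_l=\int d^3s\,\pr_l(\mu Q_l).
\end{equation}
For massive lines all integrals converge at ${\rm Re}\,h<1$. If a line is massless, we temporarily multiply $\mu$ by $e^{-\lambda\sum s_i}$. This adds $-\lambda\mu\sum Q_l$ to the integrand, and the added term disappears as $\lambda\to0$ after continuation to $1<{\rm Re}\,h<\frac32$.

By \eqref{av} and \eqref{der}, the whole integrand is now linear in the $w_{lk}$. By symmetry it is enough to find the coefficient of $w_{3k}$. Put $Y=y_3$, $\tau=\tau_3$ and
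\begin{equation}
c_k=\cosh Y_k,\qquad u_k=\sinh Y_k,\qquad t_k=\cosh\tau_k .
\end{equation}
In this subsection we count five planes, with $Y_k=\tau_k=0$ for $k=4,5$. The masses enter only through $m_i\cdot m_j$, so the coefficient of $w_{30}$ is that of the plane $k=4$.

Eq.~\eqref{av} gives a simple rule. Set $p_3=p_3'=0$. Take $p_1=-p_2$ and $p_1'=-p_2'$ along a pair of dual eigenvectors of the plane $k$, and average over the two choices. Only differences of the $x_i$ occur, so the eigenvalues of $U_1,U_2,U_3$ can be taken to be $e^{\pm Y},e^{\mp Y},e^{\pm\tau}$. Then
\begin{equation}
T_3=2\sum_{r=1}^5\cosh2Y_r,\qquad T\equiv T_1+T_2=4\sum_{r=1}^5t_rc_r ,
\end{equation}
and the four contributions to the coefficient of $\mu w_{3k}$ are
\begin{equation}\label{four}
\begin{aligned}
\text{cubic:}\quad&4T_3t_k+Tc_k-8t_k\cosh2Y_k+2t_k,\\
\text{ghost:}\quad&-2t_k,\\
\text{gaugino:}\quad&32\sum_{r\neq k}t_r\prod_{n\neq k,r}c_n,\\
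\text{quartic:}\quad&-c_k\Big[T(T_3+1)-8\sum_rt_r\cosh3Y_r\Big]\\
&+u_k\big[8T_3t_ku_k+8Tu_kc_k-32t_k\sinh3Y_k\big].
\end{aligned}
\end{equation}
The spinor trace is evaluated in Appendix A. The two square brackets are $Q_1+Q_2$ and $\pr Q_1/\pr x_{1k}-\pr Q_2/\pr x_{2k}$.

Collecting the coefficient of each $t_r$, we find that the sum of \eqref{four} is $16\sum_{r=1}^5B_{kr}t_r$. With $A=\sum_{n=1}^5c_n^2$ and $\Pi=\prod_nc_n$,
\begin{equation}\label{B}
B_{kk}=u_k^2(A-4c_k^2-1),\qquad
B_{kr}=\frac{2\Pi}{c_kc_r}-c_kc_r\big(A+1-2c_k^2-2c_r^2\big)\quad(r\neq k).
\end{equation}

This matrix derives from a single function,
\begin{equation}\label{R}
R(Y)=A^2-2\sum_{n=1}^5c_n^4-2A+3-8\Pi=8\big[1+C_1(u^2)+C_2(u^2)-c_1c_2c_3\big].
\end{equation}
Since $c_1c_2c_3=\prod(1+u_k^2)^{1/2}$, the function $-R/8$ is the Born-Infeld root in the variables $\sinh Y_k$ with its first three terms removed. In particular $R=O(Y^6)$. Introduce
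\begin{equation}
\cD_k=-\cosh Y_k+\sinh Y_k\,\frac{\pr}{\pr Y_k}=-c_k+(c_k^2-1)\frac\pr{\pr c_k},\qquad \cD_0=-1,
\end{equation}
and write $R_r=\pr R/\pr Y_r$. Then
\begin{equation}\label{ids}
\sum_{r=1}^5B_{kr}c_r=\cD_kR,\qquad 4u_rB_{kr}=\cD_kR_r .
\end{equation}
Indeed, both sides of the first identity are equal to
\[
8\Pi/c_k-c_k\Big(A^2+2A-2\sum_nc_n^4-1-4Ac_k^2+8c_k^4-4c_k^2\Big).
\]
For the second, apply $\cD_k+\delta_{kr}c_r$ to $\pr R/\pr c_r=4c_r(A-2c_r^2-1)-8\Pi/c_r$; the result is $4B_{kr}$.

It follows that $\sum_rB_{kr}t_r$ equals
\begin{equation}\label{G}
G_k(Y,\tau)=\cD_kR(Y)+\sum_{r=1}^3\frac{\cosh\tau_r-\cosh Y_r}{4\sinh Y_r}\,\cD_kR_r(Y),\qquad k=0,1,2,3 .
\end{equation}
These functions are entire and even in each argument. They are $O(Y^4)$ at fixed $\tau$, and of sixth order in $Y$ and $\tau$ together. We have obtained
\begin{equation}\label{I}
\cL^{(2)}=-\frac{4g^2}{3(4\pi)^{2h}}\sum_{abc}|\kappa_{abc}|^2\int d^3s\,I,\qquad
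I=\mu\sum_{l=1}^3\sum_{k=0}^3w_{lk}\,G_k(y_l,\tau_l).
\end{equation}
The terms $F^2$ and $F^4$ have cancelled in the integrand.

\subsection{Cancellation of the subdivergences}

The integral \eqref{I} converges for $1<{\rm Re}\,h<2$. At $h=3$ it diverges where two proper times are small. We now show that these divergences are total derivatives. Let
\begin{equation}
J=\sum_{l=1}^3\pr_l\big[\chi_l\,\mu\,R(\tau_l/2)\big],\qquad \chi_l=\frac{s_l^3}{s_1^3+s_2^3+s_3^3}.
\end{equation}
The expression in brackets vanishes at $s_l=0$ and at $s_l=\infty$. Hence $\int d^3s\,J=0$ in the strip $1<{\rm Re}\,h<2$.

Consider the sector $s_3\geq s_1,s_2$ and put $\rho=s_1+s_2$. We have
\[
\tau_3/2=y_2+y_3/2,\qquad \tau_2=-(y_2+2y_3),\qquad y_3=O(\rho).
\]
By \eqref{der}, the coefficient of $\mu w_{2k}$ in $\pr_3[\mu R(\tau_3/2)]$ is
\begin{equation}
-\cosh y_{2k}\,R(y_2+\tfrac12y_3)+\sinh y_{2k}\,R_k(y_2+\tfrac12y_3)=\cD_kR(y_2)+\frac12\sum_ry_{3r}\,\cD_kR_r(y_2)+O(y_3^2).
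\end{equation}
By \eqref{G}, $G_k(y_2,y_2+2y_3)$ has the same expansion through first order in $y_3$. The same holds for the coefficient of $\mu w_{1k}$.

Both differences also vanish to sixth order at the origin, so for bounded $s_3$ they are $O(\rho^2s_3^4)$. The remaining numerator $G_k(y_3,\tau_3)$ is $O(\rho^4s_3^2)$. Moreover,
\[
\Delta_k\geq\Delta_0\geq\rho s_3,\qquad w_{1k},w_{2k}=O(1/s_3),\qquad w_{3k}=O(1/\rho).
\]
Finally, $1-\chi_3$, $\chi_1$ and $\chi_2$ are $O(\rho^3/s_3^3)$, and their first derivatives are $O(\rho^2/s_3^3)$. Together these estimates give
\begin{equation}\label{bound}
I-J=O\big(\rho^{2-h}s_3^{3-h}\big).
\end{equation}
The measure is $\rho\,d\rho\,ds_3\,d(s_1/\rho)$ with $\rho\leq2s_3$, so \eqref{bound} is integrable for ${\rm Re}\,h<4$.

At large $s_3$ the numerators grow more slowly than $\exp(6\sum_is_i\max_k|f_{ik}|)$. If line 3 is massive, \eqref{bound} therefore acquires an exponentially decreasing factor by \eqref{weak}. If line 3 is massless, it is neutral and the other two lines are massive. The $y_l$ and $\tau_l$ are then independent of $s_3$, and the integrand falls as $s_3^{-h}$.

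Thus $\int d^3s\,(I-J)$ is analytic for $1<{\rm Re}\,h<4$ and continues \eqref{I} to that strip. There is no pole at $h=3$, and no counterterm is needed. Setting $h=3$, so that $w_{l0}=-m_i\cdot m_j$, we arrive at
\begin{equation}\label{main}
\boxed{\;\cL^{(2)}=-\frac{4g^2}{3(4\pi)^6}\sum_{abc}|\kappa_{abc}|^2\int_0^\infty\! d^3s\sum_{l=1}^3\Big\{\mu\sum_{k=0}^3w_{lk}G_k(y_l,\tau_l)-\pr_l\big[\chi_l\,\mu R(\tau_l/2)\big]\Big\}\;}
\end{equation}
with $R$ and $G_k$ given by \eqref{R} and \eqref{G}. This absolutely convergent integral is the complete two-loop Heisenberg-Euler Lagrangian for the backgrounds of Section 2.

\section{Supersymmetric fluxes and the weak-field expansion}

\subsection{Exact result for supersymmetric fluxes}

Suppose that the flux obeys the Hermitian Yang-Mills equation $\mathbf f_1+\mathbf f_2+\mathbf f_3=0$. Other choices of signs are equivalent, since $I$ is invariant under $\mathbf f_k\to-\mathbf f_k$. The one-loop term \eqref{one} then vanishes. In Appendix B we show that the two-loop integrand becomes a total derivative,
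\begin{equation}\label{tot}
I=4\sum_l\pr_l\big(\mu S_iS_j\big),\qquad S_l=\prod_{k=1}^3\sinh y_{lk}.
\end{equation}
On the face $s_3=0$ one has $y_1=x_2$, $y_2=-x_1$ and $\Delta_k=\sigma_{1k}\sigma_{2k}$, so all hyperbolic functions cancel. After continuation to $h=3$,
\begin{equation}
\int d^3s\,\pr_3(\mu S_1S_2)=\pi_a\pi_b,\qquad \pi_\alpha\equiv\frac{f_{\alpha1}f_{\alpha2}f_{\alpha3}}{m_\alpha^2},
\end{equation}
where $a,b$ label lines 1 and 2, and $\pi=0$ on neutral lines.

Since $\pi_{-\alpha}=-\pi_\alpha$, the operator $\pi$ is antisymmetric in a real basis. Contracting \eqref{jac} with two copies of it gives
\[
\sum_{abc}|\kappa_{abc}|^2\pi_a\pi_b=-\frac12\Big|\sum_\alpha\pi_\alpha\alpha\Big|^2 .
\]
Therefore, to all orders in the flux,
\begin{equation}\label{square}
\boxed{\;\cL^{(2)}=\frac{|\boldsymbol\zeta|^2}{2g^2},\qquad
\boldsymbol\zeta=\frac{8g^2}{(4\pi)^3}\sum_{\alpha>0}\frac{f_{\alpha1}f_{\alpha2}f_{\alpha3}}{m_\alpha^2}\,\alpha\;}
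\end{equation}

The vector $\boldsymbol\zeta$ already appears at one loop. Near $\sum Y_k=0$ we have $\varphi\simeq2u_1u_2u_3\sum Y_k$. So for small $\boldsymbol\delta=\sum_k\mathbf f_k$, eq.~\eqref{one} gives $\cL^{(1)}=-\boldsymbol\delta\cdot\boldsymbol\zeta/g^2+O(\boldsymbol\delta^2)$. Counting $\boldsymbol\delta$ as $O(g^2)$ and adding the classical term, we obtain
\begin{equation}\label{FI}
\cL^{(0)}+\cL^{(1)}+\cL^{(2)}=-\frac1{g^2}\sum_{k<r}\mathbf f_k\cdot\mathbf f_r+\frac1{2g^2}\,|\boldsymbol\delta-\boldsymbol\zeta|^2+O(g^4).
\end{equation}
The first term is the topological density built from $F\wedge F$ and the K\"ahler form. In the second, $\boldsymbol\zeta$ acts as an induced Fayet-Iliopoulos term, and the two-loop graphs complete its square. This mechanism is familiar from heterotic compactifications \cite{AS}.

For generic supersymmetric fluxes \eqref{square} is nonzero although $\Lambda=0$. Hence the two-loop Lagrangian, unlike the one-loop action of \cite{BIM2}, is not $\Lambda$ times a regular function.

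\subsection{The $F^6$ and $F^8$ terms}

Let the flux be aligned. Then $y_l$ and $\tau_l$ are proportional to $f$, and we need $G_k$ only for $\tau_k^2=(1+\eta)Y_k^2$ with $\eta$ independent of $k$. Put $v_k=Y_k^2$, $L=\Lambda^2/16$ and $E=e_1C_3$. Expanding \eqref{G} and dropping $O(v^5)$, we find
\begin{equation}\label{exp}
\begin{aligned}
G_0&=(8+6\eta)C_3+\tfrac13(1+\eta)(L+8E)+\tfrac1{12}\eta^2(L+5E),\\
\textstyle\sum_{k=1}^3G_k&=-(24+12\eta)C_3-3L-16E-\tfrac16\eta(13L+71E)-\tfrac16\eta^2(L+5E),\\
\textstyle\sum_{k=1}^3v_kG_k&=-8(L+4E)-\eta(5L+19E).
\end{aligned}
\end{equation}
To the order needed, $w_{lk}$ depends on $k=1,2,3$ only through a term linear in $f_k^2$, and $\mu$ depends on $f$ only through a term linear in $e_1$. So the $F^6$ term is a multiple of $C_3(f^2)$, and the $F^8$ term is a combination of $L$ and $E$.

Now set $f_1+f_2+f_3=0$. Then $C_3=\frac12(f_1f_2f_3)^2$ and $L=0$, while $E\neq0$ in general. The exact result \eqref{square} is purely of sixth order. It therefore fixes the coefficient of $C_3$ and forces that of $E$ to vanish. For any gauge group, any aligned flux and any point of the Coulomb branch,
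\begin{equation}\label{F6}
\cL^{(2)}=\frac{64g^2}{(4\pi)^6}\,\Big|\sum_{\alpha>0}\frac{q_\alpha^3}{m_\alpha^2}\,\alpha\Big|^2\,C_3(f^2)+{\rm const}\cdot\Lambda^2+O(f^{10}),
\end{equation}
where the constant is independent of $f$. The $F^6$ term is the six-dimensional analogue of the factorized three-body interaction of \cite{OY}.

We compute the constant for a probe brane, $SU(N+1)\to SU(N)\times U(1)$. Here $N$ positive roots carry the flux $f$ and the mass $m$. Each graph has two charged lines and a neutral one, and the colour sum is $3N(N+1)$. Let line 3 be neutral, and set $s_1=\rho a$, $s_2=\rho(1-a)$, $b=a(1-a)$. Writing $y_l^2=\gamma_l^2f^2$, we have
\[
(\gamma_l^2,\gamma_l^2\eta_l)=(s_2^2,\,4\rho s_1),\quad(s_1^2,\,4\rho s_2),\quad(\rho^2,\,-4s_1s_2)\qquad\text{for }l=1,2,3 .
\]
We also have $\sigma_{3k}=s_3$ and
\[
\frac{\sigma_{ik}}{s_i}=1+\frac{s_i^2f_k^2}6+\dots\quad(i=1,2),\qquad
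\frac{\Delta_k}{\Delta_0}=1+\frac{f_k^2}6\Big(\rho^2-\frac{2s_1^2s_2^2}{\Delta_0}\Big)+\dots
\]

We insert these expressions and \eqref{exp} into \eqref{I}, keeping $h$ general. The integrals over $s_3$ and $\rho$ are elementary, and they leave
\begin{align}
\int d^3s\,I\Big|_{f^6}&=-C_3\,\frac{\Gamma(8-2h)}{m^{16-4h}}\int_0^1\frac{da\;b^{1-h}}{h-1}\big[8(h-2)+(80-32h)b+8(h-1)b^2\big]\nonumber\\
&=-\frac{8\,\Gamma(4-h)^2}{m^{16-4h}}\,C_3,\label{six}\\
\int d^3s\,I\Big|_{f^8}&=L\,\frac{\Gamma(10-2h)}{m^{20-4h}}\int_0^1\frac{da\;b^{1-h}}{3(h-1)}\big[2-h+(5h-13)b+(22-6h)b^2+(h-1)b^3\big]\nonumber\\
&=\frac{7\,\Gamma(5-h)\Gamma(6-h)}{3(h-1)\,m^{20-4h}}\,L .
\end{align}
We used $\int_0^1da\,b^\nu=\Gamma(\nu+1)^2/\Gamma(2\nu+2)$. The separate terms have poles at $h=3$, which cancel as Section 4 requires. Since $|\sum\alpha|^2=N(N+1)/2$ for the $N$ charged positive roots, eq.~\eqref{six} also confirms \eqref{F6} independently of Appendix B.

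At $h=3$ the result, together with the expansion of \eqref{one}, reads
\begin{equation}\label{probe}
\begin{aligned}
\cL^{(1)}&=-\frac{N}{(4\pi)^3}\Big[\frac{\Lambda}{m^2}+\frac{\Lambda^2}{10\,m^{10}}+O(f^{10})\Big],\\
\cL^{(2)}&=\frac{g^2N(N+1)}{(4\pi)^6}\Big[\frac{32\,C_3}{m^4}-\frac{7\,\Lambda^2}{12\,m^8}+O(f^{10})\Big].
\end{aligned}
\end{equation}
The classical term is $2NC_1/((N+1)g^2)$. Hence
\begin{equation}
\cL^{(0)}+\cL^{(1)}+\cL^{(2)}=\frac{2N}{(N+1)g^2}\,\frac1H\Big[\sqrt{\det(1+H^{1/2}F)}-1\Big]+O(F^8),\qquad H=\frac{4g^2(N+1)}{(4\pi)^3m^2}.
\end{equation}
This is the action of a D5-brane probe with the harmonic function proposed in \cite{CT}, whose $g_{\rm YM}^2$ is $g^2/2$. The agreement includes the structure $e_3\propto(F\wedge F\wedge F)^2$, which is absent in lower dimensions. For the probe, the square in \eqref{FI} vanishes when $f_1+f_2+f_3=Hf_1f_2f_3$. This is the deformed Hermitian Yang-Mills equation of a supersymmetric brane \cite{MMMS}.

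\section{Conclusions}

We have extended the bosonic Heisenberg-Euler action of $6D$, $\cN=(1,1)$ SYM theory from one loop to two loops, for any gauge group. The result \eqref{main} is finite and contains all powers of the field strength. It reduces to a square for supersymmetric fluxes. At sixth order it gives the two-loop step of the D5-brane calculation proposed in \cite{BIM2}.

The scope of the result should be kept in mind. We have assumed that the field strengths of the different $U(1)$ factors are block diagonal in the same planes, and we have not constructed the superfield completion. Eq.~\eqref{main} is the one-particle-irreducible action in the background Feynman gauge, so reducible graphs of the type found in \cite{GK} are not part of it. A change of gauge shifts $\mathbf X$ at order $g^2$ \cite{Nielsen}, and so changes $\cL^{(2)}$ by a multiple of $\pr\cL^{(1)}/\pr\mathbf X$. This can affect the terms proportional to $\Lambda$. It does not affect \eqref{square}, because $\cL^{(1)}$ vanishes on supersymmetric fluxes for every $\mathbf X$.

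Two problems suggest themselves. One is to understand how \eqref{square} arises in $\cN=(1,0)$ harmonic superspace. The other is the three-loop calculation, where the Born-Infeld $F^8$ invariant, absent from \eqref{probe}, is expected to appear.

\appendix
\section{The spinor trace}

Let $\Gamma_{k\pm}$ be the gamma matrices along the eigenvectors of the plane $k$. Then $\Gamma_{k\pm}^2=0$ and $\Gamma_{k\pm}\Gamma_{k\mp}=2P_{k\pm}$, where $P_{k\pm}$ are commuting projectors. Only the term $l=3$ of $n_{\rm f}$ contributes to the coefficient of $w_{3k}$. With the choice made in Section 4.1 we have $\hat U_1=\hat U_2^{-1}\equiv\hat U$, and $\hat U^2$ has eigenvalues $\exp\sum_n(\pm Y_n)$. The coefficient is the average over $\epsilon=\pm$ of
\[
-\sum_{r,\epsilon'}e^{\epsilon'\tau_r}\,\tr\big[\Gamma_{r\epsilon'}\Gamma_{k,-\epsilon}\hat U\,\Gamma_{r,-\epsilon'}\Gamma_{k\epsilon}\hat U\big]
=4\sum_{r\neq k}\sum_{\epsilon'}e^{\epsilon'\tau_r+\epsilon Y_k-\epsilon'Y_r}\,\tr\big[P_{r\epsilon'}P_{k,-\epsilon}\hat U^2\big].
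\]
The terms with $r=k$ vanish because $\Gamma_{k\pm}^2=0$. The two projectors produce the factor $e^{\epsilon'Y_r-\epsilon Y_k}$. The four remaining chiral states give $4\prod c_n\pm4\epsilon\epsilon'\prod u_n$, with the products taken over $n\neq k,r$. The second product cancels in the average over $\epsilon$, which leaves the expression in \eqref{four}.

\section{The integrand for supersymmetric fluxes}

We use three identities that hold for $a+b+c=0$:
\begin{align}
4\sinh a\sinh b\sinh c&=\sinh2a+\sinh2b+\sinh2c,\label{t1}\\
4\cosh a\sinh b\sinh c&=1+\cosh2a-\cosh2b-\cosh2c,\label{t2}\\
\textstyle\sum_{\rm cyc}\sinh^3c\,\cosh(a-b)&=3\sinh a\sinh b\sinh c .\label{t3}
\end{align}
For a supersymmetric flux both the rows and the columns of the array $y_{lk}$ sum to zero. Let $(k,r,n)$ be a permutation of $(1,2,3)$, and let $S=S_3=u_1u_2u_3$. Substituting $c_k=c_rc_n+u_ru_n$ and $u_k=-u_rc_n-c_ru_n$ in \eqref{B} gives
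\begin{equation}
\begin{gathered}
B_{kk}=-2u_k^4-2Su_kc_k,\qquad B_{kr}=-2u_ku_r^3+2Su_kc_r,\\
B_{k4}=B_{k5}=2Su_k,\qquad B_{44}=B_{45}=0 .
\end{gathered}
\end{equation}
Hence
\begin{equation}\label{GB}
G_0=2S\sum_{r=1}^3u_rt_r,\qquad G_k=-2Su_k\big(1+c_kt_k-c_rt_r-c_nt_n\big)+\omega_3u_k,
\end{equation}
where $\omega_3=6S-2\sum_{r=1}^3u_r^3t_r$. We define $\omega_1$ and $\omega_2$ by cyclic permutation of the lines.

On the other hand, by \eqref{der} the coefficients of $\mu w_{30}$ and $\mu w_{3k}$ in $\sum_l\pr_l(\mu S_iS_j)$ are
\begin{align}
-S\,(S_1+S_2)&=\tfrac12S\sum_{r=1}^3u_rt_r,\\
-Su_k\Big(\frac{\pr S_1}{\pr y_{1k}}+\frac{\pr S_2}{\pr y_{2k}}\Big)&=-\tfrac12Su_k\big(1+c_kt_k-c_rt_r-c_nt_n\big),
\end{align}
where we used \eqref{t1} and \eqref{t2}. Comparing with \eqref{GB}, we find
\begin{equation}
I-4\sum_l\pr_l(\mu S_iS_j)=\mu\sum_l\omega_l\sum_{k=1}^3w_{lk}\sinh y_{lk}.
\end{equation}
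The inner sum is independent of $l$, by the second equation of \eqref{der} and $\sum_kf_{lk}=0$. It remains to show that $\sum_l\omega_l=0$. By \eqref{t3},
\[
\sum_l\omega_l=6\sum_l\prod_k\sinh y_{lk}-6\sum_k\prod_l\sinh y_{lk}.
\]
By \eqref{t1}, each of the two sums equals $\frac14\sum_{l,k}\sinh2y_{lk}$. This proves \eqref{tot}.

\end{document}
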